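\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\def\Hom{\operatorname{Hom}}
\def\RHom{\operatorname{RHom}}
\def\Ext{\operatorname{Ext}}
\def\Tor{\operatorname{Tor}}
\def\qgr{\operatorname{qgr}}
\def\GK{\operatorname{GKdim}}
\def\k{\Bbbk}
\def\e{\varepsilon}
\def\cA{\mathcal A}\def\cB{\mathcal B}\def\cD{\mathcal D}
\def\cF{\mathcal F}\def\cG{\mathcal G}\def\cO{\mathcal O}\def\cT{\mathcal T}

\begin{document}
\title[Stability conditions and Betti diagrams]{\bf Stability conditions and Betti diagrams for Koszul Artin-Schelter regular algebras of dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a quantum $\mathbb P^3$ over an arbitrary field. We prove a generalized Bogomolov-Gieseker inequality for $A$ and construct Bridgeland stability conditions on $D^b(\qgr A)$. We deduce that the Boij-S\"oderberg decomposition holds for every finitely generated graded $A$-module. Thus, up to a multiple, each Betti diagram over $A$ is a Betti diagram over the commutative polynomial ring, and the multiplicity conjecture holds over $A$. The proofs use no classification, no normal element and no deformation to a commutative algebra.
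\end{abstract}

\maketitle

\section*{Introduction}

Throughout, $\k$ is an arbitrary field, and modules are finitely generated graded right modules unless we say otherwise. By a {\it quantum $\mathbb P^3$} we mean a Noetherian Koszul Artin-Schelter (AS) regular algebra $A$ such that (cf. \cite{SV}):

(i) $A$ has global dimension $4$ and Hilbert series $(1-t)^{-4}$;

(ii) $A$ is Auslander regular and Cohen-Macaulay.

Examples are the four-dimensional Sklyanin algebras, the regular graded Clifford algebras on four generators, and the skew polynomial algebras over quadratic Noetherian AS-regular algebras of dimension three. The last class contains the Calabi-Yau algebras that He, Van Oystaeyen and Zhang \cite{HVZ} obtain by twisting with the Nakayama automorphism.

A basic problem about AS-regular algebras is to decide how much of the module theory of a polynomial ring is forced by their homological axioms. In dimension three much is known \cite{ATV,DV,NS,LZ}, and a classification is available. In dimension four the classification is incomplete (see \cite{BI,Cl} for recent progress), so a general theorem has to come from the axioms.

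Recall that the {\it Betti diagram} $\beta(M)$ of a module $M$ has the entries $\beta_{ij}=\dim\Tor^A_i(M,\k)_j$. A {\it degree sequence} is a sequence of integers $d=(d_0<\dots<d_s)$ with $0\le s\le4$. Its {\it pure diagram} $\pi(d)$ has the entry $\prod_{l\ne i}|d_l-d_i|^{-1}$ at $(i,d_i)$ and zeros elsewhere. Degree sequences are ordered termwise, after padding with $\infty$. Over a commutative polynomial ring, every Betti diagram is a positive combination of pure diagrams. This was conjectured by Boij and S\"oderberg \cite{BS1}, proved by Eisenbud and Schreyer \cite{ES} for Cohen-Macaulay modules, and extended to all modules in \cite{BS2}. Extensions to other commutative rings are given in \cite{IMW}. Our main result is that commutativity is unnecessary in dimension four (cf. Theorem \ref{main} and Corollary \ref{cor}).

\begin{thm}\label{A}
Let $M$ be a nonzero module over a quantum $\mathbb P^3$. Then
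$$\beta(M)=c_1\pi(d^1)+\dots+c_m\pi(d^m)$$
for a chain of degree sequences $d^1<\dots<d^m$ and positive rational numbers $c_i$. In particular, a positive multiple of $\beta(M)$ is the Betti diagram of a module over $\k[x_1,\dots,x_4]$.
\end{thm}

Eisenbud and Schreyer pair free resolutions with supernatural vector bundles, which they obtain from products of projective spaces. We have no such construction for a general quantum $\mathbb P^3$. We replace each bundle by a t-structure on $\cD=D^b(\qgr A)$, together with an additive function that is nonnegative on its heart. Here $\qgr A$ is the category of modules modulo those of finite dimension \cite{AZ}. Let $\cO(k)$ be the image of $A(k)$. A real polynomial $f(x)$ of degree at most three defines an additive function on $\cD$ by $f(\cO(k))=f(k)$. Fix $\e=1/N$ with $N\ge2$ an integer, and put
\begin{equation}\label{poly}
\begin{gathered}
p_a=x-a,\qquad p_{ab}=(x-a)(x-b)-\e,\\
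p_{abc}=(x-a)(x-b)(x-c)-\e(3x-a-b-c).
\end{gathered}
\end{equation}
We prove the following (cf. Theorem \ref{stab} and Proposition \ref{pos3}).

\begin{thm}\label{B}
Let $A$ be a quantum $\mathbb P^3$, and let $a<b<c$ be integers. Then $-p_{abc}+\sqrt{-1}\,p_{ab}$ is the central charge of a Bridgeland stability condition on $\cD$. Its heart has a tilt on which $p_{abc}\ge0$ and which contains a shift of every $\cO(k)$.
\end{thm}

A stability condition means here a stability function with the Harder-Narasimhan property on the heart of a bounded t-structure \cite{Br}. We do not discuss the support property. The main step is an inequality of Bogomolov-Gieseker type for the third Chern character (Theorem \ref{bmt}).

Several ideas come from commutative geometry. The double tilt and the inequality were proposed by Bayer, Macr\`\i\ and Toda \cite{BMT}. Macr\`\i\ \cite{Ma} proved the inequality for $\mathbb P^3$, and our induction starts from his use of Serre duality. Indexing hearts by the roots of polynomials is the viewpoint of C. Li \cite{Li}. The monads of Section \ref{s1} are those of Horrocks (see \cite{BH}), and the linear functionals of Section \ref{s5} are those of \cite{BS1,ES}. The classical Bogomolov inequality, on which \cite{BMT,Ma} rely, is replaced here by a truncation argument for monads, and wall-crossing is replaced by an induction on integers.

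\section{Monads}\label{s1}

From now on $A$ is a quantum $\mathbb P^3$. It is a domain by \cite{Le}. Objects of $\qgr A$ will be called {\it sheaves}. The {\it codimension} of a module $M$, or of its sheaf, is $4-\GK M$. A {\it point sheaf} is a sheaf of codimension at least three.

For a polynomial $f$ of degree at most three, put $f(M)=\sum(-1)^i\beta_{ij}f(-j)$. If $M$ has codimension $c$ and multiplicity $e$, then $\sum(-1)^i\beta_{ij}t^j=(1-t)^cu(t)$ with $u(1)=e$. Hence $f$ vanishes on finite dimensional modules and defines an additive function on $\cD$. For $c\le 3$ we also get
$$x^m(M)=0\quad(m<c),\qquad x^c(M)=c!\,e>0.$$
The constant polynomial $1$ gives the rank.

We use the following standard consequences of the definition \cite{Le,YZ}.
\begin{itemize}
\item[(a)] $\Ext^i(\cO(k),E)\cong\Ext^{3-i}(E,\cO(k-4))^*$ for $E\in\cD$. The Euler characteristic $\chi(\cO(k),-)$ is the additive function $\binom{x-k+3}{3}$.
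\item[(b)] If a sheaf $Y$ has codimension $c$, then $\Ext^i(Y,\cO(k))=0$ for $i<c$, and $\Ext^i(\cO(k),Y)=0$ for $i>3-c$.
\item[(c)] $\Ext_A^i(M,A)$ has codimension at least $i$. Hence, if $M$ is torsion-free, $M^{**}/M$ has codimension at least two. A torsion-free module $M'\supseteq M$ with $M'/M$ of codimension at least two has the same dual as $M$, and so embeds in $M^{**}$.
\end{itemize}

\begin{lem}\label{slope}
The function $x-j$ is $\le0$ on subsheaves of direct sums of sheaves $\cO(k)$ with $k\le j$. It is $\ge0$ on quotients of direct sums of sheaves $\cO(k)$ with $k\ge j$.
\end{lem}
\proof By filtering we reduce to one summand. Since $A$ is a Noetherian domain, a proper quotient $Q$ of $\cO(k)$ has rank zero, so $(x-j)(Q)=x(Q)\ge0$. Both assertions follow. \qed

\begin{lem}\label{monad}
The sheaf of a reflexive module $M$ is isomorphic in $\cD$ to a complex $F^{-1}\to F^0\to F^1$ of direct sums of sheaves $\cO(k)$.
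\end{lem}
\proof As $M$ is a second syzygy, it has projective dimension at most two, and $L=\Ext^2_A(M,A)$ is finite dimensional by (c). Let $Y=\tau_{\le1}\RHom_A(M,A)$. Dualizing the triangle $Y\to\RHom_A(M,A)\to L[-2]$ shows that the cohomology of $\RHom_{A^{op}}(Y,A)$ consists of $M$ in degree $0$ and the finite dimensional module $\Ext^4_{A^{op}}(L,A)$ in degree $1$.

Let $F$ be a minimal free complex representing $\RHom_{A^{op}}(Y,A)$. Nakayama's lemma gives $F^i=0$ for $i>1$. The dual of $F$ is a minimal complex representing $Y$, so the same argument gives $F^i=0$ for $i<-1$. \qed

\begin{prop}\label{bog}
Let $E$ be a torsion-free sheaf and $u$ an integer. Assume that $x-u-1$ is $\le0$ on the subsheaves of $E$, and that $x-u$ is $\ge0$ on its quotients. Then $\big((x-u)(x-u-1)\big)(E)\le0$.
\end{prop}
\proof Passing to the double dual preserves the hypotheses and does not decrease the left side. So we may represent $E$ by a complex $F$ as in Lemma \ref{monad}. For any function $g$ on $\mathbb Z$, let $g(F)$ be the sum of $(-1)^ig(k)$ over the summands $\cO(k)$ of all the $F^i$. Write $y_+=\max(y,0)$.

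For $j\in\mathbb Z$, the summands with $k>j$ form a subcomplex $F'$. Put $F''=F/F'$. Then $H^{-1}(F')=0$, and there is an exact sequence
$$0\longrightarrow H^{-1}(F'')\longrightarrow H^0(F')\longrightarrow S\longrightarrow0$$
with $S\subseteq E$. By Lemma \ref{slope}, $x-j$ is $\le0$ on $H^{-1}(F'')$ and $\ge0$ on $H^1(F')$. Therefore
$$(x-j)_+(F)=(x-j)(F')\le(x-j)(S).$$
If $j\ge u+1$, the right side is $\le0$. If $j\le u$, it is at most $(x-j)(E)$, which gives $(j-x)_+(F)\le0$. Add these inequalities, using the following identity of functions on $\mathbb Z$:
$$\sum_{j\ge u+1}(x-j)_++\sum_{j\le u}(j-x)_+=\tfrac12(x-u)(x-u-1).\qed$$

\section{Tilting}\label{s2}

A {\it heart} is the heart of a bounded t-structure on $\cD$. The {\it tilt} of a heart $\cA$ at a torsion pair $(\cT,\cF)$ is the heart $\cB$ of objects having $H^0\in\cT$, $H^{-1}\in\cF$ and no other cohomology \cite{HRS}. The class $\cF[1]$ is closed under quotients in $\cB$. A heart $\cB$ is a tilt of $\cA$ if and only if $\cD_{\cA}^{\le-1}\subseteq\cD_{\cB}^{\le0}\subseteq\cD_{\cA}^{\le0}$, and then $\cT=\cA\cap\cB$ and $\cF=\cA\cap\cB[-1]$ (see \cite{Po}). In particular, if $(\cT',\cF')$ is a second torsion pair with $\cT'\subseteq\cT$, then its tilt $\cB'$ is a tilt of $\cB$, with torsion-free class
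$$\cT\cap\cF'=\cD_{\cB}^{\le0}\cap\cD_{\cB'}^{\ge1}.$$

Let $p,P$ be additive functions with values in $\e\mathbb Z$. Call $E\in\cA$ {\it null} if $p(E)=0$, and {\it negligible} if $p(E)=P(E)=0$. We say that $(p,P)$ is a {\it positive pair} on $\cA$ if:
\begin{itemize}
\item $p\ge0$ on $\cA$, and $P\ge0$ on null objects;
\item each ascending chain of negligible subobjects of an object stabilizes.
\end{itemize}
Then $(p,P-mp)$ is a positive pair for every $m\in\mathbb Z$. A torsion pair $(\cT,\cF)$ is {\it adapted} to $P$ if $\cT$ contains the negligible objects, $P>0$ on the other objects of $\cT$, and $P\le0$ on $\cF$. Then $P\ge0$ on the tilt. Moreover $p>0$ on the nonzero objects of $\cF$, so all null objects lie in $\cT$. Finally, $P$ is {\it bounded on $E$} if it is bounded above on the subobjects of $E$. The objects on which $P$ is bounded are closed under extensions.

\begin{lem}\label{tilt}
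Let $(p,P)$ be a positive pair on $\cA$. A torsion pair adapted to $P$ exists if and only if $P$ is bounded on every object. In this case:

{\rm(i)} For each $m\in\mathbb Z$ there is a unique torsion pair $(\cT_m,\cF_m)$ adapted to $P-mp$, and $\cT_{m+1}\subseteq\cT_m$.

{\rm(ii)} If $X$ lies in the tilt at $(\cT_0,\cF_0)$ and $P(X)=0$, then $H^0(X)$ is negligible, $H^{-1}(X)\in\cT_{-1}\cap\cF_0$, and $P(H^{-1}(X))=0$.

{\rm(iii)} Suppose that $p(E)$ is the least positive value of $p$ and that $E$ has no nonzero null subobject. Then $E\in\cT_0$ if $P(E)>0$, and $E\in\cF_0$ otherwise.
\end{lem}
\proof Given an adapted pair, write $tE$ for the torsion part of $E$. For $S\subseteq E$ we have $P(S)\le P(tS)\le P(tE)$, so $P$ is bounded on $E$.

Conversely, assume boundedness. Let $\cT$ consist of the objects all of whose quotients are negligible or have $P>0$. Let $\cF$ consist of the objects all of whose nonzero subobjects are non-negligible and have $P\le0$. Then $\Hom(\cT,\cF)=0$, and $\cT$ contains the negligible objects. Among the subobjects of a given $E$ that maximize $P$, take those that minimize $p$, and let $T$ be maximal among these. Then $T\in\cT$ and $E/T\in\cF$, so $(\cT,\cF)$ is an adapted torsion pair.

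(i) Boundedness does not depend on $m$, because $0\le p(S)\le p(E)$ for $S\subseteq E$. Let $m'\ge m$. The $\cF_m$-quotient $Q$ of an object of $\cT_{m'}$ lies in $\cT_{m'}$ and satisfies $(P-m'p)(Q)\le0$. So it is negligible, hence zero. Thus $\cT_{m'}\subseteq\cT_m$, and the same argument with $m'=m$ proves uniqueness.

(ii) Put $E=H^{-1}(X)$. Since $P(H^0(X))\ge0\ge P(E)$, both numbers vanish. So every quotient $Q$ of $E$ has $P(Q)\ge0$. If such a $Q$ were a nonzero object of $\cF_{-1}$, we would have $p(Q)>0$ and $(P+p)(Q)\le0$, which is absurd.

(iii) If $tE$ and $E/tE$ were both nonzero, $p$ would be positive on both. \qed

\begin{lem}\label{transfer}
Let $\cA'$ be a tilt of $\cA$ with torsion-free class $\cG$. Let $(p,P)$ and $(p',P)$ be positive pairs on $\cA$ and $\cA'$ with the same negligible objects. Assume that $P<0$ on the nonzero objects of $\cG$. If one of the two hearts has a torsion pair adapted to $P$, then so has the other, and the two tilts coincide.
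\end{lem}
\proof Let $(\cT,\cF)$ be adapted on $\cA$, with tilt $\cB$. Since $\cG$ is closed under subobjects, $\cG\subseteq\cF$. So $\cB$ is a tilt of $\cA'$. An object of $\cA'\cap\cB$ has $H^{-1}_{\cA}\in\cG$ and $H^0_{\cA}\in\cT$, while $\cA'\cap\cB[-1]\subseteq\cF$. Hence this torsion pair is adapted.

Now let $(\cT',\cF')$ be adapted on $\cA'$, with tilt $\cB$. Since $\cG[1]$ is closed under quotients in $\cA'$, we have $\cG[1]\subseteq\cT'$. So $\cA[1]\subseteq\cD_{\cB}^{\le0}$, and $\cB$ is a tilt of $\cA$. We have $\cA\cap\cB\subseteq\cT'$, and each object of $\cA\cap\cB[-1]$ has a subobject in $\cF'$ with quotient in $\cG$. Hence this torsion pair is adapted. \qed

\section{The first two tilts}\label{s3}

All indices below are integers. The polynomials (\ref{poly}) are symmetric in their indices. With $p_\emptyset=1$, they satisfy
\begin{equation}\label{aff}
p_{I,u}-p_{I,w}=(w-u)\,p_I
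\end{equation}
for each list $I$ of at most two indices. We shall construct hearts $\cA_I$ on which $p_I\ge0$, and we write $\cD_I^{\le n}$, $\cD_I^{\ge n}$ for the associated t-structures.

The pair $(1,p_a)$ is positive on $\qgr A$. Its negligible objects are the sheaves of codimension at least two. The function $p_a$ is bounded on sheaves of rank zero and on each $\cO(k)$, hence on every sheaf. Let $\cA_a$ be the adapted tilt. By Lemma \ref{tilt}(iii), it contains $\cO(k)$ for $k>a$ and $\cO(k)[1]$ for $k\le a$.

\begin{lem}\label{neg2}
If $a<b$, then $p_{ab}<0$ on the nonzero objects of $\cD_a^{\le0}\cap\cD_b^{\ge1}$.
\end{lem}
\proof Such an object is filtered by torsion-free sheaves $E\in\cD_u^{\le0}\cap\cD_{u+1}^{\ge1}$ with $a\le u<b$. If $E\ne0$, it has positive rank, and Proposition \ref{bog} gives $p_{u,u+1}(E)<0$. By (\ref{aff}),
$$p_{ab}-p_{u,u+1}=(u-a)p_b-(b-u-1)p_u,$$
which is $\le0$ on $E$. \qed

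\begin{lem}\label{bound2}
For all $a,b$, the pair $(p_a,p_{ab})$ is positive on $\cA_a$, its negligible objects are the point sheaves, and $p_{ab}$ is bounded on every object.
\end{lem}
\proof Let $X$ be null. By Lemma \ref{tilt}(ii), $H^0(X)$ has codimension at least two, and $H^{-1}(X)$ lies in $\cD_{a-1}^{\le0}\cap\cD_a^{\ge1}$ and has $p_a=0$. Thus
$$p_{ab}(X)=x^2(H^0(X))-p_{a-1,a}(H^{-1}(X)).$$
By Lemma \ref{neg2} this is $\ge0$, with equality exactly for point sheaves. If $Y\subseteq E$ is a point sheaf, its multiplicity equals $\dim\Hom(\cO(a+1),Y)$ by (a) and (b). This is at most $\dim\Hom(\cO(a+1),E)$, which gives the chain condition.

Next we bound $p_{ab}$ on the null subobjects $X$ of a given $E$. We have $H^{-1}(X)\subseteq H^{-1}(E)$. Choose a null $X_0\subseteq E$ with $H^{-1}(X_0)$ of maximal rank, and put $E'=E/X_0$. Every null $Y\subseteq E'$ is then a sheaf of codimension at least two, and there is an exact sequence
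$$0\longrightarrow H^{-1}(E')\longrightarrow H^{-1}(E'/Y)\longrightarrow Y\longrightarrow H^0(E').$$
By (c), the kernel of the last map embeds in $H^{-1}(E')^{**}/H^{-1}(E')$. Its image lies in the largest subsheaf of $H^0(E')$ of codimension at least two. This bounds $p_{ab}(Y)$. Since $p_{ab}(X)\le p_{ab}(X+X_0)$, it also bounds $p_{ab}(X)$. Together with the chain condition, this shows that $E$ has a largest null subobject.

We now prove that $p_{ab}$ is bounded on $E$ by induction on $p_a(E)$. It is bounded on null objects, so we may assume that $E$ has no nonzero null subobject. If some $0\ne S\subseteq E$ has $p_a(S)<p_a(E)$, the induction applies to $S$ and $E/S$. Otherwise $E/S$ is null for every $S\ne0$, and $p_{ab}(S)\le p_{ab}(E)$. \qed

Let $\cA_{ab}$ be the tilt of $\cA_a$ adapted to $p_{ab}$. Lemmas \ref{transfer} and \ref{neg2} give $\cA_{ab}=\cA_{ba}$. By Lemma \ref{tilt}(i),
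\begin{equation}\label{mono}
\cD_{a'b'}^{\le0}\subseteq\cD_{ab}^{\le0}\quad\text{and}\quad\cD_{ab}^{\ge0}\subseteq\cD_{a'b'}^{\ge0}\qquad(a\le a',\ b\le b').
\end{equation}
Lemma \ref{tilt}(ii) gives the following description.
\begin{itemize}
\item[$(*)$] An object of $\cA_{ab}$ with $p_{ab}=0$ is an extension of a point sheaf by an object $E[1]$, where $E\in\cD_{a,b-1}^{\le0}\cap\cD_{ab}^{\ge1}\subseteq\cA_a$ and $p_{ab}(E)=0$.
\end{itemize}
No order between $a$ and $b$ is assumed in $(*)$.

\begin{lem}\label{pos2}
Let $a\le b$. Then $\cA_{ab}$ contains $\cO(k)$ for $k>b$, $\cO(k)[1]$ for $a\le k\le b$, and $\cO(k)[2]$ for $k<a$.
\end{lem}
\proof The object $\cO(k)[1]$ is null in $\cA_k$, so it lies in $\cA_{kw}$ for every $w$. For $a\le k\le b$, apply (\ref{mono}) to $(a,k)\le(a,b)\le(k,b)$.

The objects $\cO(k)\in\cA_{k-1}$ and $\cO(k)[1]\in\cA_{k+1}$ have $p_{k-1}=1$ and $p_{k+1}=1$ respectively. Neither receives a nonzero map from a null object, by (b) and the description of null objects in the proof of Lemma \ref{bound2}. Moreover
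$$p_{k-1,k-1}(\cO(k))=1-\e>0,\qquad p_{k+1,k+1}(\cO(k)[1])=\e-1<0.$$
By Lemma \ref{tilt}(iii), $\cO(k)\in\cA_{k-1,k-1}$ and $\cO(k)[2]\in\cA_{k+1,k+1}$. So (\ref{mono}) gives $\cO(k)\in\cD_{ab}^{\le0}$ for $k>b$, and $\cO(k)[2]\in\cD_{ab}^{\ge0}$ for $k<a$. The opposite bounds hold because $\cA_{ab}$ is a tilt of $\cA_a$. \qed

\section{Stability conditions}\label{s4}

For $a<b<c$, put $\cG_{abc}=\cD_{ab}^{\le0}\cap\cD_{bc}^{\ge1}$. This is a subcategory of $\cA_b$, and $\cA_{bc}$ is the tilt of $\cA_{ab}$ with torsion-free class $\cG_{abc}$. Here is the generalized Bogomolov-Gieseker inequality.

\begin{thm}\label{bmt}
If $0\ne E\in\cG_{abc}$, then $p_{abc}(E)<0$.
\end{thm}
\proof We use induction on $c-a$. Suppose first that $a=b-1$ and $c=b+1$. Since $\cO(b+2)\in\cA_{bc}$, we have $\Ext^i(\cO(b+2),E)=0$ for $i\le0$. Since $\cO(b-2)[2]\in\cA_{ab}$, Serre duality gives the same vanishing for $i\ge2$. So $\chi(\cO(b+2),E)\le0$. Also $p_b(E)>0$, as $E$ lies in an adapted torsion-free class of $\cA_b$. The assertion follows from
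\begin{equation}\label{chi}
p_{b-1,b,b+1}=6\chi(\cO(b+2),-)-3\e\,p_b.
\end{equation}

In general, cut $[a,c]$ into the interval $[b-1,b+1]$ and intervals of length one. The nested torsion classes of $\cA_b$ filter $E$ by objects $E'\in\cD_{bu}^{\le0}\cap\cD_{bw}^{\ge1}$, where $[u,w]$ runs over these intervals. By (\ref{mono}), $E'$ belongs to
$$\cG_{b-1,b,b+1}\ \text{ if }u<b<w,\qquad\cG_{buw}\ \text{ if }b<u,\qquad\cG_{uwb}\ \text{ if }w<b.$$
So the first case or the induction hypothesis gives $p_{ubw}(E')<0$ when $E'\ne0$. By (\ref{aff}),
$$p_{abc}-p_{ubw}=(u-a)p_{bc}-(c-w)p_{bu}.$$
As $p_{bc}(E')\le0\le p_{bu}(E')$, we obtain $p_{abc}(E')<0$. \qed

\begin{thm}\label{stab}
Let $a<b$, and let $c$ be any integer.

{\rm(i)} The function $p_{abc}$ is positive on the nonzero objects of $\cA_{ab}$ with $p_{ab}=0$, and it is bounded on every object of $\cA_{ab}$.

{\rm(ii)} $(\cA_{ab},\,-p_{abc}+\sqrt{-1}\,p_{ab})$ is a stability condition.

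{\rm(iii)} If $b<c$, the tilts of $\cA_{ab}$, $\cA_{ac}$ and $\cA_{bc}$ adapted to $p_{abc}$ coincide.
\end{thm}
\proof On objects with $p_{ab}=0$, the value of $p_{abc}$ does not depend on $c$. It is positive on nonzero point sheaves. The object $E$ in $(*)$ lies in $\cG_{a,b-1,b}$ if $b>a+1$, and in $\cG_{a-1,a,b}$ if $b=a+1$. So Theorem \ref{bmt} proves the first half of (i). Thus $(p_{ab},p_{abc})$ is a positive pair on $\cA_{ab}$, and its only negligible object is $0$.

Let $S\subseteq E$ in $\cA_{b,b+1}$. This heart contains $\cO(b+2)$ and $\cO(b-2)[2]$, so $\Ext^i(\cO(b+2),S)=0$ for $i\ne0,1$. Hence
$$\chi(\cO(b+2),S)\le\dim\Hom(\cO(b+2),E).$$
Taking cohomology with respect to $\cA_b$, we have $H^{-1}(S)\subseteq H^{-1}(E)$, whence $-p_b(S)\le p_b(H^{-1}(E))$. By (\ref{chi}), $p_{b-1,b,b+1}$ is bounded on $E$. So $\cA_{b,b+1}$ has a torsion pair adapted to $p_{a,b,b+1}$, by Lemma \ref{tilt}. Lemma \ref{transfer} and Theorem \ref{bmt} give the same for $\cA_{ab}$. Now Lemma \ref{tilt} completes the proof of (i).

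(ii) By (i), the central charge is a stability function. On the subobjects of a nonzero $E$, the function $p_{ab}$ takes finitely many values, and $p_{abc}$ is discrete and bounded above. So there is a nonzero subobject $S$ of maximal phase and, subject to this, of maximal mass. It is semistable, and all nonzero subobjects of $E/S$ have smaller phase. Repeat with $E/S$. After the first step $p_{ab}$ drops each time, so we obtain a Harder-Narasimhan filtration.

(iii) Both $\cA_{ac}$ and $\cA_{bc}$ are tilts of $\cA_{ab}$, and by (\ref{mono}) their torsion-free classes lie in $\cG_{abc}$. Apply Lemma \ref{transfer}. \qed

For $a<b<c$, let $\cA_{abc}$ be the heart in (iii). Then $p_{abc}\ge0$ on $\cA_{abc}$. Raising first $c$, then $b$, then $a$, and using Lemma \ref{tilt}(i), we see that the analogue of (\ref{mono}) holds for increasing triples.

\begin{prop}\label{pos3}
For every $k$, some shift $\cO(k)[m]$ lies in $\cA_{abc}$. If $k\notin\{a,b,c\}$, then $m$ is the number of elements of $\{a,b,c\}$ greater than $k$.
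\end{prop}
\proof Objects of $\cA_{ab}$ and of $\cA_{bc}$ have their $\cA_{abc}$-cohomology in degrees $0$ and $1$. Applying Lemma \ref{pos2} to both hearts, we get $m=1$ for $b<k\le c$, and $m=2$ for $a\le k<b$.

Let $k=b$. The object $\cO(b)[1]\in\cA_{ab}$ has $p_{ab}=\e$, the least positive value. It also lies in $\cA_b$. So it has no nonzero null subobject, by (b) and by $(*)$ with $a,b$ interchanged. Lemma \ref{tilt}(iii) gives $m\in\{1,2\}$.

Let $k>c$. We know that $\cO(k)\in\cD_{abc}^{\ge0}$. By monotonicity, it suffices to treat the triple $(k-3,k-2,k-1)$. Work in $\cA_{k-2,k-1}$, with $p=p_{k-2,k-1}$ and $P=p_{k-2,k-1,k}$. Then $P(\cO(k))=-3\e$, and $\cO(k)\in\cG_{k-2,k-1,k}$ by Lemma \ref{pos2}. Let $S$ be the torsion part of $\cO(k)$ for the pair adapted to $P+3p$, and suppose that $Q=\cO(k)/S$ is nonzero. Then $P(Q)\le-3p(Q)\le-3\e$, so $P(S)\ge0$. But $S\in\cG_{k-2,k-1,k}$, so $S=0$ by Theorem \ref{bmt}. This contradicts $(P+3p)(\cO(k))=6-6\e>0$. Hence $m=0$.

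Let $k<a$. In the same way, it suffices to treat $(k+1,k+2,k+3)$. Work in $\cA_{k+1,k+2}$, with $p=p_{k+1,k+2}$, $P=p_{k,k+1,k+2}$ and $X=\cO(k)[2]$. Then $P(X)=3\e$, and all quotients of $X$ lie in $\cG_{k,k+1,k+2}[1]$. So $P\le3\e$ on the subobjects of $X$. If the torsion part $S$ of $X$ for $P-3p$ were nonzero, we would have $3p(S)<P(S)\le3\e$, and $S$ would be null. But no null object maps nontrivially to $X$, by $(*)$, (b) and the fact that $X\in\cA_{k+1,k+1}$. Hence $S=0$ and $m=3$. \qed

\section{Betti diagrams}\label{s5}

Let $d=(d_0<\dots<d_4)$, and suppose that $d_{\tau+1}=d_\tau+1$. For a diagram $\beta$, put
$$g(j)=\prod_{l\ne\tau,\tau+1}(d_l-j),\qquad L_{d,\tau}(\beta)=\sum_{i=0}^4\sum_{j\le d_i}(-1)^i\beta_{ij}\,g(j).$$
The next proof follows the positivity argument of \cite{ES}, with the hearts $\cA_{abc}$ in place of vector bundles.

\begin{prop}\label{ineq}
If $M$ is a finite dimensional module, then $L_{d,\tau}(\beta(M))\ge0$.
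\end{prop}
\proof Let $a<b<c$ be the negatives of the roots of $g$, so that $p_{abc}(-j)=g(j)+O(\e)$. For $X\in\cD$, taking cohomology in $\cA_{abc}$, put
$$h_\lambda(X)=p_{abc}(H^{-\lambda}(X))\ge0,\qquad\mu_n(X)=\sum_{\lambda\ge n}(-1)^{\lambda-n}h_\lambda(X).$$
The long exact sequence shows that $\mu_n(X)\le\mu_n(X')+\mu_n(X'')$ for each triangle $X'\to X\to X''$.

Let $F$ be the minimal free resolution of $M$. Let $G$ consist of the $F_i$ with $i<\tau$, together with the summands $A(-j)$ of $F_i$ with $j\le d_i$ for $i=\tau,\tau+1$. By minimality, $G$ is a subcomplex. Since $F=0$ in $\cD$, we have $F/G\cong G[1]$ there. Hence
$$\mu_0(G)+\mu_2(F/G)=h_0(G)\ge0.$$
Both complexes are iterated extensions of their summands $\cO(-j)[i]$. Therefore
\begin{equation}\label{morse}
\sum_{\text{summands of }G}\mu_0(\cO(-j)[i])+\sum_{\text{summands of }F/G}\mu_2(\cO(-j)[i])\ge0.
\end{equation}

By Proposition \ref{pos3}, a summand with $g(j)=0$ contributes $O(\e)$. Any other summand has only one nonzero $h_\lambda$, at $\lambda=i-f(j)$, where $f(j)$ is the number of roots of $g$ less than $j$. It contributes $(-1)^ig(j)+O(\e)$ if it is in $G$ and $\lambda\ge0$, or if it is in $F/G$ and $\lambda\ge2$. Otherwise it contributes zero. Now, for $g(j)\ne0$:
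\begin{itemize}
\item if $i<\tau$, then $\lambda\ge0$ exactly when $j\le d_i$;
\item if $i\in\{\tau,\tau+1\}$, then $\lambda\ge0$ when $j\le d_i$, and $\lambda\le1$ when $j>d_i$;
\item if $i>\tau+1$, then $\lambda\ge2$ exactly when $j\le d_i$.
\end{itemize}
So the left side of (\ref{morse}) is $L_{d,\tau}(\beta(M))+O(\e)$. Let $\e=1/N$ tend to zero. \qed

We can now prove the decomposition theorem.

\begin{thm}\label{main}
For each nonzero module $M$, the diagram $\beta(M)$ is a positive rational combination of the pure diagrams of a chain of degree sequences.
\end{thm}
\proof Assume first that $M$ is finite dimensional. Then $\beta=\beta(M)$ satisfies
\begin{equation}\label{hk}
\sum_{i,j}(-1)^i\beta_{ij}\,j^m=0\qquad(0\le m\le3),
\end{equation}
and so does the pure diagram of any degree sequence with five terms. Choose $T$ such that $\beta_{ij}=0$ for $|j|\ge T-4$. Call $i$ {\it movable} for $d$ if $d_i+1<d_{i+1}$, where we set $d_5=T+1$.

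We construct pairs $(d,\gamma)$ with the following properties:
\begin{itemize}
\item $\beta-\gamma$ is a nonnegative combination of the pure diagrams of the preceding sequences, which form a chain below $d$;
\item $\gamma_{ij}=0$ for $j<d_i$, and $\gamma_{ij}=\beta_{ij}$ for $j>d_i$;
\item $\gamma_{i,d_i}\ge0$ for each movable $i$.
\end{itemize}
Start with $d=(-T,\dots,-T+4)$ and $\gamma=\beta$. If some index is movable, subtract from $\gamma$ the largest multiple of $\pi(d)$ that keeps the movable entries nonnegative. One of these entries, say at $(i,d_i)$, is then zero, and we raise $d_i$ by one.

Only one point needs checking, namely the sign of $\gamma_{\tau,d_\tau}$ when $\tau=i-1$ becomes movable. Just before $d_i$ is raised, we have $d_{\tau+1}=d_\tau+1$ and $\gamma_{\tau+1,d_{\tau+1}}=0$. By (\ref{hk}), $L_{d,\tau}$ vanishes on $\pi(d')$ for all $d'\le d$. So Proposition \ref{ineq} gives
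$$0\le L_{d,\tau}(\beta)=L_{d,\tau}(\gamma)=|g(d_\tau)|\,\gamma_{\tau,d_\tau},$$
as required.

The process ends at $d=(T-4,\dots,T)$, and its last step raises $d_0$. Hence $\gamma_{0,d_0}=\beta_{0,d_0}=0$. The four remaining entries of $\gamma$ vanish by (\ref{hk}). This settles the finite dimensional case.

For general $M$, consider $M/M_{>n}$ with $n$ large. The Koszul complex shows that its Betti diagram agrees with $\beta(M)$ for $j-i<n$ and vanishes for $j-i>n$. So each sequence in its decomposition has the form
$$(d_0,\dots,d_s,\,n+s+1,\dots,n+4),\qquad-1\le s\le4,$$
with every $(i,d_i)$ in the support of $\beta(M)$. Delete the entries with $j-i=n$. The terms with $s=-1$ disappear. Each other pure diagram, multiplied by $n^{4-s}$, tends to $\pi(d_0,\dots,d_s)$ as $n\to\infty$. The coefficients of these rescaled diagrams are bounded, because all entries are nonnegative and the sum is $\beta(M)$. Only finitely many chains of sequences $(d_0,\dots,d_s)$ can occur, so a subsequence gives a decomposition of $\beta(M)$ along a chain.

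Finally, each pure diagram in a chain has a nonzero entry at which all the later ones vanish. So the coefficients are rational. \qed

\begin{cor}\label{cor}
Let $M$ be a nonzero module over a quantum $\mathbb P^3$.

{\rm(i)} A positive multiple of $\beta(M)$ is the Betti diagram of a module over $\k[x_1,\dots,x_4]$.

{\rm(ii)} Let $M$ be generated in degree $0$, of codimension $c$ and multiplicity $e$. Let $m_i$ and $M_i$ be the least and the greatest $j$ with $\beta_{ij}\ne0$. Then $c!\,e\le\beta_{00}M_1\cdots M_c$. If $M$ has projective dimension $c$, then also $c!\,e\ge\beta_{00}m_1\cdots m_c$.

{\rm(iii)} If $M$ is generated in degree $0$, the sequence $\dim M_j/\dim A_j$ $(j\ge0)$ is nonincreasing.
\end{cor}
\proof Over any field, a multiple of each pure diagram is the Betti diagram of a module over the polynomial ring \cite{ES}. Taking direct sums gives (i). Statements (ii) and (iii) depend only on the Betti diagram up to a positive multiple, and they hold over the polynomial ring by \cite{ES,BS2} and \cite{BSm} respectively. \qed

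\begin{rem}{\rm
Two questions remain open. First, we have shown that the cone of Betti diagrams over $A$ is contained in the commutative cone, but not that every pure diagram has a multiple that is realized over $A$. Second, we do not know whether Theorems \ref{A} and \ref{B} extend to global dimension five or more. The complex of Lemma \ref{monad} may then have more than three terms, and the proof of Proposition \ref{bog} no longer applies.}
\end{rem}

\end{document}
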